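# A counting proof that formal squares are not an RB-domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abbadini proved that the formal balls of $([0,1]^2,\ell^\infty)$, with a bottom adjoined, form an FS-domain that is not an RB-domain. We give a short proof by double counting on a finite grid. It uses no measure theory and no differentiation. It recovers Abbadini's quantitative bound $m/(4m+1)$, and for that bound it needs only monotonicity instead of Scott continuity. The same argument handles Lawson's domain of discs.

## 1. Introduction

### Definitions

An *approximate identity* on a pointed dcpo is a directed family of Scott-continuous self-maps with pointwise supremum the identity. A *deflation* is a Scott-continuous self-map that has finite image and lies below the identity.

An *FS-domain* is a pointed dcpo with an approximate identity of *finitely separated* maps. A map $f$ is finitely separated if there is a finite set $M$ such that every $x$ satisfies $f(x)\sqsubseteq p\sqsubseteq x$ for some $p\in M$.

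A *bifinite domain* is a pointed dcpo with an approximate identity $(d_i)$ of idempotent deflations. An *RB-domain* is a Scott-continuous retract of a bifinite domain; see [2, §4.2]. Every RB-domain has an approximate identity of deflations, namely $(\pi\circ d_i\circ\iota)$, where $\iota$ is the section and $\pi$ the retraction. This is the only property of RB-domains we use.

For a metric space $X$, the poset of *formal balls* is $B(X)=X\times[0,\infty)$, ordered by
$$(z,r)\sqsubseteq(z',r')\iff d(z,z')\le r-r'.$$
We write $B(X)_\bot$ for $B(X)$ with a least element adjoined, and put $\operatorname{rad}(z,r)=r$ and $\operatorname{rad}\bot=\infty$. Until Section 5, $\|\cdot\|$ is the maximum norm on $\mathbb R^2$, and $Q=[0,1]^2$ carries the induced metric.

### Results

**Theorem 1.** $B(Q)_\bot$ is an FS-domain and is not an RB-domain.

**Theorem 2.** Let $m>0$.

(a) Let $\sigma=(\gamma,\rho)\colon Q\times[0,m]\to B(Q)$ be monotone with finite image. Suppose that $\|\gamma(z,r)-z\|\le\delta$ for all $z\in\partial Q$ and $r\in[0,m]$. Then
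$$\max\rho\ \ge\ 2m(1-2\delta).$$

(b) Let $\sigma\colon B(Q)_\bot\to B(Q)_\bot$ be monotone, below the identity, and with finite image. Then some $(z,r)\in Q\times[0,m]$ satisfies
$$\operatorname{rad}\sigma(z,r)-r\ \ge\ \frac{m}{4m+1}.$$

### Previous work

The question whether every FS-domain is an RB-domain goes back to Jung [6], who recorded Lawson's domain of planar discs as a test case. The FS assertion of Theorem 1 is due to Lawson [7]. The question was answered negatively in 2026, by two independent methods.

* Chen, Kou and Lyu [4] proved that the disc domain is not RB. Chen [3, Corollary 4.8] extended their method: for the order given by any non-simplicial proper cone, finite-valued monotone maps cannot approximate the identity locally uniformly. Applied to the cone over a square, this also leads to Theorem 1. These proofs use Rademacher's theorem, Fubini's theorem, integration by parts over Lipschitz epigraphs, and convex separation for a cone of matrices.
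* Abbadini [1] proved Theorem 1, and both bounds of Theorem 2 for deflations. His proof uses total variation on slices, a coarea formula, an anisotropic Minkowski-content estimate, measurability lemmas, and Fatou's lemma.

These are the only methods I know of in the literature.

### What is new

The contribution is the proof of Theorem 2. It replaces all of the analysis above by one induction on finite sequences (Lemma 3) and one double count. The only integral is that of a step function of one variable.

The idea is to colour each point $z\in Q$ by the chain of values that $\sigma$ takes on $\{z\}\times[0,m]$. There are finitely many colours. We then integrate the output centre over $r$, obtaining a map $F$ close to $z\mapsto mz$. On a single colour class, the rates at which $F$ can advance in the two diagonal directions add up to at most $\max\rho$. To cross the square, they must add up to about $2m$ on average. Lemma 3 shows that changes of colour cannot make up the difference.

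Two elementary ingredients come from earlier work and are reproved here. The observation (1), that upper sets have Lipschitz boundaries, appears in [4]. The passage from pointwise to uniform approximation in Section 4 appears in [1, 3, 4].

## 2. A lemma on coloured sequences

**Lemma 3.** Let $L\ge0$, and let $g_1,\dots,g_s$ be real numbers with $g_{i+1}-g_i\le L$ for all $i<s$. Suppose that the indices are coloured with at most $k$ colours, that each index $i$ has a weight $a_i\ge0$ depending only on its colour, and that
$$g_j-g_i\le a_i\,(j-i)\qquad\text{whenever } i<j \text{ have the same colour.}$$
Then
$$g_s-g_1\le a_1+\dots+a_s+(2^k-2)L.$$

*Proof.* We use induction on $k$. Among the colours that occur, take one of least weight, and let $i\le j$ be its first and last occurrences. Then
$$g_j-g_i\le a_i(j-i)\le a_i+\dots+a_j .$$
If $k=1$, this is the claim. Otherwise, each of the blocks $\{1,\dots,i-1\}$ and $\{j+1,\dots,s\}$ uses at most $k-1$ colours. By induction, a nonempty block, together with the single step joining it to $\{i,\dots,j\}$, contributes to $g_s-g_1$ at most the sum of its weights plus $(2^{k-1}-2)L+L$. Adding the contributions proves the claim. ∎

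The point is that the error term does not depend on the length $s$.

## 3. Proof of Theorem 2

We begin with (a). Let $P$ be the finite image of $\sigma$, and let $R=\max\rho$. Put
$$u(x,y)=\frac{x+y}{2},\qquad v(x,y)=\frac{x-y}{2},$$
so that $|u(w)|+|v(w)|=\|w\|$ for every $w\in\mathbb R^2$.

### Step 1. Integrate over the radius

Let $S$ be an upper subset of $P$. By monotonicity, $\{r\in[0,m]:\sigma(z,r)\in S\}$ is an initial segment of $[0,m]$, possibly empty. Let $t_S(z)$ be its length.

If $d=\|z-z'\|\le r$, then $(z,r)\sqsubseteq(z',r-d)$, so $\sigma(z,r)\in S$ implies $\sigma(z',r-d)\in S$. Hence $t_S(z')\ge t_S(z)-d$, and by symmetry
$$|t_S(z)-t_S(z')|\le\|z-z'\|. \tag{1}$$

For $q\in P$, let $c(q)$ be its centre and let ${\uparrow}q=\{p\in P:q\sqsubseteq p\}$. The function $r\mapsto\sigma(z,r)$ takes the value $q$ on an interval of length $t_{\uparrow q}(z)-t_{\uparrow q\setminus\{q\}}(z)$. Define
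$$F(z)=\int_0^m\gamma(z,r)\,dr=\sum_{q\in P}\bigl(t_{\uparrow q}(z)-t_{\uparrow q\setminus\{q\}}(z)\bigr)\,c(q).$$
By (1), $F$ is Lipschitz with constant $L=2\sum_{q\in P}\|c(q)\|$.

Write $F(z)=mz+E(z)$. The hypothesis on $\gamma$ gives
$$|u(E(z))|+|v(E(z))|=\|E(z)\|\le m\delta\qquad(z\in\partial Q). \tag{2}$$

### Step 2. Colour by chains

The *colour* of $z\in Q$ is the set $\{\sigma(z,r):0\le r\le m\}\subseteq P$. There are at most $k=2^{|P|}$ colours. By monotonicity, the colour of $z$ is a chain
$$q_0\sqsubset q_1\sqsubset\dots\sqsubset q_\ell .$$
Put $w_j=c(q_j)-c(q_{j-1})$ and
$$a(z)=\sum_{j=1}^{\ell}|u(w_j)|,\qquad b(z)=\sum_{j=1}^{\ell}|v(w_j)|.$$
These two weights depend only on the colour of $z$. The definition of the order gives $\|w_j\|\le\operatorname{rad}q_{j-1}-\operatorname{rad}q_j$. Summing over $j$,
$$a(z)+b(z)=\sum_{j=1}^{\ell}\|w_j\|\le R. \tag{3}$$

The centre $\gamma(z,r)$ equals $c(q_0)$ plus the sum of those $w_j$ for which $q_j\sqsubseteq\sigma(z,r)$. Integrating over $r$ gives
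$$F(z)=m\,c(q_0)+\sum_{j=1}^{\ell}t_{\uparrow q_j}(z)\,w_j .$$
If $z'$ has the same colour as $z$, this formula holds for $z'$ with the same $q_j$ and $w_j$. So (1) gives, for $z,z'$ of the same colour,
$$|u(F(z')-F(z))|\le a(z)\,\|z'-z\|,\qquad |v(F(z')-F(z))|\le b(z)\,\|z'-z\|. \tag{4}$$

### Step 3. Count along diagonals

Consider the grid $G=\{0,\frac1n,\dots,1\}^2$. A *rising diagonal* is a maximal sequence $z_1,\dots,z_s$ in $G$ with $s\ge2$ and $z_{i+1}-z_i=(1,1)/n$. Along it, for $i<j$,
$$\|z_j-z_i\|=u(z_j-z_i)=(j-i)/n .$$
Since $F$ is $L$-Lipschitz and (4) holds, Lemma 3 applies to $g_i=n\,u(F(z_i))$ and $a_i=a(z_i)$. Moreover,
$$g_s-g_1=m(s-1)+n\,u(E(z_s))-n\,u(E(z_1)).$$
Therefore
$$m(s-1)\le\sum_{i=1}^s a(z_i)+n\,|u(E(z_1))|+n\,|u(E(z_s))|+2^kL. \tag{5}$$
The same inequality holds for *falling diagonals*, whose step is $(1,-1)/n$, with $v,b$ in place of $u,a$.

Add these inequalities over all diagonals of both kinds.

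* Each of the $n^2$ grid cells contains one rising step and one falling step. So the left sides total $2mn^2$.
* Each of the $(n+1)^2$ grid points lies on at most one diagonal of each kind. By (3), the weights total at most $(n+1)^2R$.
* All endpoints are among the $4n$ grid points of $\partial Q$, and each such point is an endpoint of at most one diagonal of each kind. By (2), the endpoint terms total at most $4n\cdot n\,m\delta$.
* There are $4n-2$ diagonals, so the error terms total at most $4n\,2^kL$.

Thus
$$2mn^2\le(n+1)^2R+4n^2m\delta+4n\,2^kL .$$
Neither $k$ nor $L$ depends on $n$. Dividing by $n^2$ and letting $n\to\infty$ gives $2m\le R+4m\delta$. This proves (a).

### Part (b)

Put $\delta=m/(4m+1)$, and suppose that $\operatorname{rad}\sigma(z,r)-r<\delta$ throughout $Q\times[0,m]$. Then $\sigma$ does not take the value $\bot$ there, and we write its restriction as $(\gamma,\rho)$. Since $\sigma(z,r)\sqsubseteq(z,r)$,
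$$\|\gamma(z,r)-z\|\le\rho(z,r)-r<\delta .$$
Since $\rho$ takes finitely many values, $\max\rho<m+\delta=2m(1-2\delta)$. This contradicts (a). ∎

## 4. Proof of Theorem 1

We first recall two standard facts.

**Directed suprema** (cf. [5]). Let $X$ be complete, and regard a directed subset of $B(X)$ as a net. Its radii decrease to their infimum $r^*$. If $(z,r)\sqsubseteq(z',r')$ are two of its members, then $d(z,z')\le r-r^*$. So the centres form a Cauchy net, with a limit $z^*$. Passing to the limit in the inequality defining $\sqsubseteq$ shows that $(z^*,r^*)$ is the supremum. Thus $B(X)_\bot$ is a dcpo, and the radius of a directed supremum is the infimum of the radii.

**A finite test set.** Given $m,h>0$, choose a finite set $N\subseteq Q$ such that every point of $Q$ is within distance $h$ of a point of $N$. Put
$$\Lambda_{m,h}=N\times\bigl(h\mathbb Z\cap[0,m+2h]\bigr).$$
For each $(z,r)\in Q\times[0,m]$ there is $p\in\Lambda_{m,h}$ whose centre is within distance $h$ of $z$ and whose radius lies in $[r+h,r+2h]$. It satisfies
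$$(z,r+3h)\sqsubseteq p\sqsubseteq(z,r),\qquad \operatorname{rad}p\le r+2h. \tag{6}$$

**$B(Q)_\bot$ is an FS-domain** (Lawson [7]). For $n\geq 1$, let $f_n(z,r)=(z,r+1/n)$ if $r<n$, and let $f_n$ send all other elements to $\bot$. By the description of directed suprema, the maps $f_n$ are Scott-continuous and increase to the identity. By (6), $f_n$ is finitely separated by the set $\Lambda_{n,1/(3n)}\cup\{\bot\}$.

**$B(Q)_\bot$ is not an RB-domain.** Otherwise it has an approximate identity $\mathcal A$ of deflations. Let $h>0$. For each $p\in\Lambda_{1,h}$, we have $\inf_{\sigma\in\mathcal A}\operatorname{rad}\sigma(p)=\operatorname{rad}p$. Since $\mathcal A$ is directed and $\Lambda_{1,h}$ is finite, a single $\sigma\in\mathcal A$ satisfies
$$\operatorname{rad}\sigma(p)\le\operatorname{rad}p+h\qquad(p\in\Lambda_{1,h}).$$
Given $(z,r)\in Q\times[0,1]$, choose $p$ as in (6). By monotonicity,
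$$\operatorname{rad}\sigma(z,r)\le\operatorname{rad}\sigma(p)\le r+3h. \tag{7}$$
For $3h<1/5$, this contradicts Theorem 2(b) with $m=1$. ∎

## 5. Discs and other norms

This section is not needed for Theorems 1 and 2. It shows that the same count proves the theorem of Chen, Kou and Lyu [4], which is the case where $X$ is the Euclidean plane. The general statement can also be deduced from Chen's analytic obstruction [3].

**Proposition 4.** Let $V$ be a real normed space with $2\le\dim V<\infty$, and let $X\subseteq V$ be closed with nonempty interior. Then $B(X)_\bot$ is not an RB-domain.

*Proof.* We first find linearly independent unit vectors $e_1,e_2$, functionals $u,v$ of norm one, and $\kappa<2$ such that
$$u(e_1)=v(e_2)=1,\qquad |u(w)|+|v(w)|\le\kappa\|w\|\quad(w\in V).$$
In the Euclidean plane, take the standard basis, the coordinate functionals, and $\kappa=\sqrt2$.

In general, use Straszewicz's theorem that a compact convex subset of $V$ is the closed convex hull of its exposed points [8, §18]. It provides linearly independent exposed points $e_1,e_2$ of the unit ball. Let $u,v$ be exposing functionals of norm one. On the unit sphere, $|u|=1$ only at $\pm e_1$ and $|v|=1$ only at $\pm e_2$, so compactness gives $\kappa<2$.

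Choose a parallelogram $\Pi=z_0+[0,\lambda]e_1+[0,\lambda]e_2\subseteq X$ with $\lambda>0$. Suppose that $B(X)_\bot$ is RB, and let $\varepsilon>0$. The argument for (7), with $\Pi$ in place of $Q$, gives a deflation whose restriction $(\gamma,\rho)$ to $\Pi\times[0,1]$ satisfies
$$\|\gamma(z,r)-z\|\le\rho(z,r)-r\le\varepsilon .$$
Define $F,L,k,a,b$ as in Steps 1 and 2, with $m=1$. As there, $F$ is $L$-Lipschitz and (4) holds. In place of (2) and (3), we have
$$\|F(z)-z\|\le\varepsilon,\qquad a(z)+b(z)\le\kappa(1+\varepsilon).$$

Now take the grid $z_0+\frac\lambda n(ie_1+je_2)$, where $0\le i,j\le n$. Apply Lemma 3 to $\frac n\lambda\,u\circ F$ along each row and to $\frac n\lambda\,v\circ F$ along each column. Adding the $2(n+1)$ inequalities gives
$$2(n+1)\,n\,(1-2\varepsilon/\lambda)\le(n+1)^2\kappa(1+\varepsilon)+2(n+1)\,2^kL .$$
Divide by $n^2$, let $n\to\infty$, and then let $\varepsilon\to0$. We obtain $2\le\kappa$, a contradiction. ∎

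## References

1. M. Abbadini, *Formal squares over the unit square separate FS-domains from RB-domains*, arXiv:2608.08681 (2026).
2. S. Abramsky and A. Jung, *Domain theory*, in Handbook of Logic in Computer Science, vol. 3, Oxford University Press, 1994, 1–168.
3. Y. Chen, *Cone domains separate FS-domains from RB-domains*, arXiv:2607.02251 (2026).
4. Y. Chen, H. Kou and Z. Lyu, *FS-domains are not always RB-domains*, arXiv:2607.00568 (2026).
5. A. Edalat and R. Heckmann, *A computational model for metric spaces*, Theoret. Comput. Sci. 193 (1998), 53–73.
6. A. Jung, *The classification of continuous domains*, Proc. Fifth IEEE Symposium on Logic in Computer Science, 1990, 35–40.
7. J. D. Lawson, *Metric spaces and FS-domains*, Theoret. Comput. Sci. 405 (2008), 73–74.
8. R. T. Rockafellar, *Convex Analysis*, Princeton University Press, 1970.
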